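\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\subjclass[2020]{14D06, 14E30, 32J25}

\begin{abstract}
Kim proved Schnell's conjecture on algebraic fiber spaces under either of two
hypotheses: a pseudo-effectivity condition on the base, or the rigidity of the
canonical class of the general fiber. We give one short proof of both cases. It
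uses a single fiber integral depending on an exponent, which is taken small in
the first case and large in the second. No Lelong number estimates, Siu
decomposition or volume asymptotics are needed. The proof also replaces the
first hypothesis by a weaker one, which is necessary as well as sufficient.
\end{abstract}

\title[A short proof of Kim's theorem]{A short proof of Kim's theorem on
Schnell's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Campana and Peternell \cite{CP11} conjectured that a smooth complex projective
variety $X$ satisfies $\kappa(X)\geq\kappa(X,D)$ whenever $D$ is effective and
$m_0K_X-D$ is pseudo-effective for some $m_0>0$. Schnell \cite{Sch22} reduced
this to the non-vanishing conjecture together with the following statement.

\begin{conj}[Schnell]\label{conj:schnell}
Consider a surjective morphism $f\colon X\to Y$ of smooth complex projective
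varieties, with connected fibers, whose general fiber $F$ has $\kappa(F)=0$.
Assume that $m_0K_X-f^*H$ is pseudo-effective for some integer $m_0>0$ and some
ample divisor $H$. Then $\kappa(X)=\dim Y$.
\end{conj}

Schnell settled the case where $K_Y$ is pseudo-effective. Kim
\cite[Theorem 1.3]{Kim24} brought in the canonical bundle formula and obtained
two further cases by two separate arguments. The purpose of this note is to
derive both from one lemma, which we prove in full from the Ohsawa--Takegoshi
theorem.

\subsection{Canonical bundle formula}\label{subsec:CBF}
We only require the divisor $H$ to be big. The problem is then preserved when
$X$ and $Y$ are replaced by higher birational models and $H$ by its pull-back.
On suitable models, the canonical bundle formula \cite{Kaw98},
\cite[Theorem 4.5]{FM00} reads
\begin{equation}\label{eq:CBF}
K_X\sim_{\QQ}f^*L+\Delta,\qquad L=K_Y+B_Y+M_Y,
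\end{equation}
where, with $\Delta^+$ and $\Delta^-$ the positive and negative parts of
$\Delta$,
\begin{enumerate}[(a)]
\item $f_*\cO_X(\lfloor i\Delta^+\rfloor)=\cO_Y$ for every $i>0$;
\item $f(\supp\Delta^-)$ has codimension at least two in $Y$;
\item $H^0(X,iK_X)\simeq H^0(Y,iL)$ when $i$ is sufficiently divisible;
\item the discriminant $B_Y$ is effective and the moduli part $M_Y$ is nef.
\end{enumerate}
This is the setting in which Kim's theorem is stated \cite[\S1.1]{Kim24}, and we
keep it throughout. By (c), we have $\kappa(X)=\dim Y$ exactly when $L$ is big.

\subsection{Main result}
A $(1,1)$-class is called \emph{rigid} when it has one and only one closed
positive representative among currents; see \cite{LX24}.

\begin{theo}\label{theo:main}
In the situation of Conjecture \ref{conj:schnell} and \S\ref{subsec:CBF}, each
of the following conditions implies $\kappa(X)=\dim Y$.
\begin{enumerate}
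\item For some $\eps>0$, the divisor $K_Y+(1-\eps)(B_Y+M_Y)$ is
pseudo-effective.
\item The canonical class $\{K_F\}$ of the general fiber is rigid.
\end{enumerate}
\end{theo}

This contains \cite[Theorem 1.3]{Kim24}. Condition (2) is the same as Kim's. His
first condition is that $K_Y+(1-\eps)B_Y$ be pseudo-effective for some $\eps>0$.
There we may assume $\eps\leq1$, since $B_Y$ is effective, and adding the nef
divisor $(1-\eps)M_Y$ gives (1).

Condition (1) is also necessary: if $L$ is big, then so is $L-\eps(B_Y+M_Y)$ for
small $\eps$. For instance, it holds in M\"uller's example
\cite[Example 1.4]{Kim24}, where the base is $\PP^1$, the discriminant is zero,
the moduli part has degree $4$, and Kim's first condition fails.

\subsection{Comparison with known results}
For his first case, Kim starts from the relative Bergman-kernel metric of
P\u{a}un--Takayama \cite{PT18} on $X$. He bounds its Lelong numbers along
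horizontal and vertical divisors, using volume asymptotics to recover
$(1-\eps)B_Y$. He then removes these divisors by the Siu decomposition and
descends the metric to $Y$. His second case needs no $L^2$ theory, but has its
own Lelong number estimate and descent argument.

We work on $Y$ from the start, and two observations shorten the proof. The first
is that $B_Y$ need not be recovered from the singularities of a metric at all;
the linear identity \eqref{eq:identity} takes the place of that computation. The
second is that the rigid case follows from the same lemma, with a large exponent
instead of a small one.

The ingredients are known. Lemma \ref{lemm:key} is a rank-one instance of the
positivity of direct images \cite{BP08,PT18,HPS18}, and the passage from sharp
$L^2$ extension to plurisubharmonicity through Jensen's inequality is due to Guan
and Zhou \cite{GZ15}. Schnell \cite{Sch22} already used Skoda's theorem with a
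small exponent, and his last paragraph points out that better integrability
along the fibers would prove the conjecture. Our integral appears, for small
exponents, in \cite[\S2.4]{Kim24}. From Kim's paper we also take the way
rigidity constrains a metric on the fibers, and the use of a vertical divisor
outside $\supp\Delta$, with the local coordinates along it.

Two preprints give arguments for the whole of Conjecture \ref{conj:schnell}, by
heavier means. Zou \cite{Zou24} uses Takayama's metric on the moduli part, the
boundary asymptotics of fiber integrals, and an analysis of the varying complex
structure of the fibers. OpenAI \cite{Ope26} deduces the conjecture from the
existence of good minimal models in all dimensions, quoted from a companion
preprint. We use neither, and we do not prove the unconditional conjecture here.

\section{The proof}

\subsection{Strategy of the proof}
A singular metric on $m_0K_X-f^*H$, raised to a power $t$ and integrated along
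the fibers, shows that a positive multiple of $L$ is the sum of $K_Y+tH$ and a
pseudo-effective divisor, provided that the integral converges. For rigid fibers
it converges for every $t$, and $K_Y+tH$ is big for large $t$. In general it
converges for small $t$, and condition (1) then disposes of $K_Y$.

We call a singular hermitian metric \emph{semi-positive} if it is locally of the
form $e^{-\varphi}$, with $\varphi$ plurisubharmonic (psh) and not identically
$-\infty$. Besides the extension theorem stated in \S\ref{sec:lemma}, we use
three classical facts.
\begin{itemize}
\item A $\QQ$-divisor on a projective manifold is pseudo-effective if and only
if it has a semi-positive metric \cite[Chapter 6]{Dem12}.
\item (Skoda) If $\varphi\not\equiv-\infty$ is psh near a point, then
$e^{-t\varphi}$ is integrable near that point for all small $t>0$
\cite[Lemma 5.6]{Dem12}.
\item A psh function on the complement of a proper analytic subset $A$ of a
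connected manifold has a unique psh extension if it is locally bounded above
near $A$, or if $\codim A\geq2$ \cite{GR56}.
\end{itemize}

\subsection{The fiber integral}
Multiply $m_0$ and $H$ by the same positive integer, and call the results $m$
and $H$. We may thus assume that $mL$ and $m\Delta$ are integral, and fix an
isomorphism $\cO_X(mK_X)\simeq\cO_X(f^*(mL)+m\Delta)$ and a semi-positive metric
$h$ on $mK_X-f^*H$. Let $Y_0\subset Y$ be a dense Zariski open set over which
$f$ is smooth, $\Delta$ is effective, and $\supp\Delta$ contains no fiber. Put
$n=\dim X$ and $d=\dim Y$.

Let $U\subset Y$ be a coordinate ball with volume form
$dw=dw_1\wedge\dots\wedge dw_d$, and choose frames of $\cO_Y(mL)$ and $\cO_Y(H)$
on $U$. The first frame gives a meromorphic $m$-canonical form $\sigma$ on
$f^{-1}(U)$ with divisor $m\Delta$. The second lets us regard $h$ as a metric on
$mK_X$ over $f^{-1}(U)$. For $y\in U\cap Y_0$, dividing $\sigma$ by
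$f^*(dw)^{\otimes m}$ gives a non-zero holomorphic $m$-canonical form $\sigma_y$
on the fiber $X_y$, hence a measure $|\sigma_y|^{2/m}$ of finite mass. For
rational $t\geq0$, set
\[
I_t(y)=\int_{X_y\setminus\supp\Delta}|\sigma|_h^{2t}\,|\sigma_y|^{2/m}
\ \in(0,+\infty].
\]
If the two frames and $dw$ are multiplied by units $u_1,u_2,u_3$, then $I_t$ is
multiplied by $|u_1|^{2(t+1/m)}|u_2|^{-2t}|u_3|^{-2}$. So the functions
$-\log I_t$ transform as the local weights of a metric on
\[
G_t:=(1+mt)L-(K_Y+tH).
\]

\begin{lemm}\label{lemm:key}
If $I_t$ is finite almost everywhere, then $G_t$ is pseudo-effective.
\end{lemm}

We first deduce the theorem, and prove the lemma in \S\ref{sec:lemma}.

\subsection{The proof for the second case}
For almost every $y\in Y_0$, the class $\{K_{X_y}\}$ is rigid and, by Fubini's
theorem, $h|_{X_y}\not\equiv+\infty$. The curvature of $h|_{X_y}$ and the
divisor of $\sigma_y$ are then closed positive currents in $m\{K_{X_y}\}$, so
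they are equal. By the Poincar\'e--Lelong formula, $\log|\sigma|_h^2$ agrees
almost everywhere on $X_y$ with a pluriharmonic function, which is constant
because $X_y$ is compact and connected. Thus $I_t(y)<+\infty$ for every $t$.

Choose $t$ so large that $K_Y+tH$ is big. By Lemma \ref{lemm:key},
$(1+mt)L=G_t+(K_Y+tH)$ is big, and so is $L$. \qed

\subsection{The proof for the first case}
By Skoda's theorem and the compactness of $X$, there is a rational $t>0$ such
that $e^{-t\varphi}$ is locally integrable for every local weight $\varphi$ of
$h$. Over $Y_0$, the map $f$ is a proper submersion and $\sigma$ is holomorphic,
so $I_t$ is finite almost everywhere by Fubini's theorem. By Lemma
\ref{lemm:key}, the divisor $G_t=B_Y+M_Y+mtL-tH$ is pseudo-effective. Now
\begin{equation}\label{eq:identity}
(1+\eps mt)L=\bigl(K_Y+(1-\eps)(B_Y+M_Y)\bigr)+\eps G_t+\eps tH.
\end{equation}
The first two terms on the right are pseudo-effective and the third is big.
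Hence $L$ is big. \qed

\section{Positivity of the fiber integral}\label{sec:lemma}

We need the Ohsawa--Takegoshi theorem with the sharp constant of B{\l}ocki
\cite{Blo13} and Guan--Zhou \cite{GZ15}, and only for smooth families over the
unit disc $D$. Below, $\lambda$ is Lebesgue measure on $D$, normalized to have
total mass $1$.

\begin{theo}[{see \cite[Theorem 14.4]{HPS18}}]\label{theo:OT}
Let $Z\to D$ be a smooth projective morphism with connected fibers $Z_\zeta$.
Let $N$ be a line bundle on $Z$ with a semi-positive metric $e^{-\Phi}$ that is
not identically $+\infty$ on $Z_0$. For
$\alpha\in H^0(Z_\zeta,K_{Z_\zeta}+N)$, write
$\|\alpha\|^2=\int_{Z_\zeta}|\alpha|^2e^{-\Phi}$. Then every
$\alpha\in H^0(Z_0,K_{Z_0}+N)$ of finite norm extends to a section
$\beta\in H^0(Z,K_{Z/D}+N)$ with
\[
\int_D\bigl\|\beta|_{Z_\zeta}\bigr\|^2\,d\lambda(\zeta)\leq\|\alpha\|^2.
\]
\end{theo}

\begin{proof}[Proof of Lemma \ref{lemm:key}]
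Fix an integer $k\geq t+1$. Since $\kappa(F)=0$, semicontinuity allows us to
shrink $Y_0$ so that $h^0(X_y,kmK_{X_y})=1$ for all $y\in Y_0$. Put
$\psi=-\log I_t$. By hypothesis, $\psi$ is finite almost everywhere.

\smallskip
\emph{Step 1: $\psi$ is psh on $U\cap Y_0$.}
The integrand of $I_t$, extended by zero on $\supp\Delta$, is lower
semicontinuous, and $f$ is a $C^\infty$ fiber bundle over $Y_0$. So $\psi$ is
upper semicontinuous by Fatou's lemma. It remains to prove
$\psi(0)\leq\int_D\psi\,d\lambda$ for each affinely embedded disc $D$ with
closure in $U\cap Y_0$. We may assume $I_t(0)<+\infty$.

Let $Z=f^{-1}(D)$, and use $dw$ to identify $K_X|_Z$ with $K_{Z/D}$. In a local
frame of this bundle, $\sigma$ is a holomorphic function $s$ and
$h=e^{-\varphi}$. Both $\varphi$ and $\log|s|^2$ are psh weights on $mK_{Z/D}$,
and neither is identically $-\infty$ on $Z_0$. Hence
\[
\Phi=t\varphi+\Bigl(k-t-\frac1m\Bigr)\log|s|^2
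\]
defines a semi-positive metric on $N=(km-1)K_{Z/D}$. From
$|s|^{2k}e^{-\Phi}=(|s|^2e^{-\varphi})^t|s|^{2/m}$ we get
$\|\sigma_\zeta^k\|^2=I_t(\zeta)$.

Extend $\sigma_0^k$ by Theorem \ref{theo:OT}. As $\sigma_\zeta^k$ spans
$H^0(Z_\zeta,kmK_{Z_\zeta})$, the extension restricts to
$g(\zeta)\sigma_\zeta^k$ on $Z_\zeta$, where $g(0)=1$. The function $g$ is
holomorphic, as one sees along local sections of $Z\to D$ that avoid
$\supp\Delta$. The estimate in the theorem becomes
\[
\int_D|g|^2e^{-\psi}\,d\lambda\leq e^{-\psi(0)}.
\]
Since $\psi$ is bounded above on $D$, we have $g\in L^2(D)$. The subharmonic
function $\log|g|^2$ is therefore integrable, with mean at least
$\log|g(0)|^2=0$. Jensen's inequality gives
\[
-\psi(0)\geq\int_D\bigl(\log|g|^2-\psi\bigr)\,d\lambda\geq-\int_D\psi\,d\lambda.
\]

\smallskip
\emph{Step 2: $\psi$ is bounded above near a general point of each prime divisor
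$Q\subset Y\setminus Y_0$.}
There is a prime divisor $P\not\subset\supp\Delta$ with $f(P)=Q$. Otherwise, by
(b), all prime divisors with image $Q$ would occur in $\Delta^+$. For large $i$
we would then have $\lfloor i\Delta^+\rfloor\geq f^*Q$ over the generic point of
$Q$, contradicting (a).

Take a general point $x\in P$, so that $f(x)$ is a general point of $Q$. Then
$x$ lies neither on $\supp\Delta$ nor on another component of $f^*Q$, and
$P\to Q$ is a submersion of manifolds at $x$. So there are coordinates $z$ and
$w$, centered at $x$ and $f(x)$, in which
\[
f(z)=(z_1^\delta,z_2,\dots,z_d),\qquad\delta=\ord_Pf^*Q\geq1.
\]
Write $\sigma=s\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ and
$|\sigma|_h^2=|s|^2e^{-\varphi}$. The integrand of $I_t$ is then
\begin{equation}\label{eq:integrand}
\delta^{-2}\,|s|^{2t+2/m}\,e^{-t\varphi}\,|z_1|^{2-2\delta}\;
|dz_{d+1}\wedge\dots\wedge dz_n|^2.
\end{equation}
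On a small polydisc $W$ around $x$, the coefficient here is bounded below by a
positive constant, because $s(x)\neq0$, $\varphi$ is bounded above, and
$\delta\geq1$. Every fiber over a point close to $f(x)$ contains a whole slice
of $W$ on which $z_1,\dots,z_d$ are constant. Hence $I_t$ is bounded below by a
positive constant near $f(x)$, as claimed.

\smallskip
By Steps 1 and 2, the weights $\psi$ extend as psh functions outside a Zariski
closed set of codimension at least two, and then across that set. The extensions
are unique, so they obey the same transition rule. They define a semi-positive
metric on $G_t$.
\end{proof}

\begin{rema}
The nefness of $M_Y$ was used only to pass from Kim's first condition to ours,
and pseudo-effectivity is enough for that. This weaker property needs no Hodge
theory, since it follows from the proof above with $t=0$, where $G_0=B_Y+M_Y$
and $h$ plays no role. Indeed, shrink $Y_0$ to avoid $\supp B_Y$. By the
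definition of the discriminant on the normal crossing model, the coefficient of
$Q$ in $B_Y$ is $b=1-(1+\ord_P\Delta)/\ord_Pf^*Q$ for some prime divisor $P$
with $f(P)=Q$. At a general point of this $P$, the coefficient in
\eqref{eq:integrand} is comparable to $|w_1|^{-2b}$. So $\psi-b\log|w_1|^2$,
which is the induced weight on $M_Y$, is bounded above and extends as before.
\end{rema}

\end{document}
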